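\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Ramsey graphs via self-complementary circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Spencer's lower bound $(\sqrt2/e-o(1))\,k\,2^{k/2}$ for the diagonal Ramsey number, the best one known for arbitrary graphs, is attained by circulant graphs of prime order, and even by self-complementary ones. The graphs come from a random model in which cliques are forced to have large difference sets, and we prove an averaging result for the cliques in this model. The bound then follows by applying the local lemma to orbits of cliques under translation.
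\end{abstract}

\maketitle

\section{Introduction}

The diagonal Ramsey problem asks for the largest order of a graph with no clique and no independent set of size $k$. This order is $R(k)-1$, where $R(k)$ is the Ramsey number. Erd\H{o}s \cite{Erd47} proved that $R(k)\geq(\frac{1}{e\sqrt2}-o(1))k2^{k/2}$, and Spencer \cite{Spe75} used the Lov\'asz local lemma to obtain
\begin{equation}\label{eq:spencer}
R(k)\geq\Big(\frac{\sqrt2}{e}-o(1)\Big)\,k\,2^{k/2}.
\end{equation}
There has recently been much progress on lower bounds away from the diagonal \cite{MSX25,Bra26}, see also the survey \cite{Mor26}, but \eqref{eq:spencer} remains the best known bound on it.

The graphs behind \eqref{eq:spencer} are not designed to have any symmetry, whereas the best examples for small $k$ have a great deal. The extremal graphs for $k=3$ and $k=4$ are the Paley graphs on $5$ and $17$ vertices. They are \emph{circulant}, meaning that they are Cayley graphs of cyclic groups, and they are \emph{self-complementary}, meaning isomorphic to their complements. Many further records come from circulant graphs, see \cite{Rad}. It is therefore natural to ask whether graphs with these symmetries keep up with the probabilistic bounds as $k$ grows. Paley graphs themselves do not answer this. The known upper bounds on their clique numbers are powers of $p$, and for infinitely many primes $p$ the clique number is not $O(\log p)$ \cite{GR90}.

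Both kinds of symmetry have been studied with random methods. Chv\'atal, Erd\H{o}s and Hedrl\'in \cite{CEH72} raised the problem for self-complementary graphs and reached order about $2^{k/4}$. R\"odl and \v{S}i\v{n}ajov\'a \cite{RS95} later matched Erd\H{o}s' bound. Alon and Orlitsky \cite{AO95} were led to self-complementary Cayley graphs by a question in information theory. For cyclic groups, Green \cite{Gre05} showed that the random Cayley sum graph has logarithmic clique number, and Green and Morris \cite{GM16} obtained the value $(2+o(1))\log_2p$ for prime order $p$. Conlon, Fox, Pham and Yepremyan \cite{CFPY24} constructed self-complementary Cayley graphs with clique number $(2+o(1))\log_2N$ on vector spaces of order $N$ and characteristic $1$ modulo $4$. Estimates of the last two kinds correspond to graphs of order $2^{(1/2-o(1))k}$. To our knowledge, no bound of order $k2^{k/2}$ has appeared for circulant graphs, self-complementary or not.

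In this article we show that both symmetries can be imposed at once with no loss in \eqref{eq:spencer}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a $k_0$ with the following property. If $k\geq k_0$ and $p\equiv1\bmod 4$ is a prime with
$$p\leq\Big(\frac{\sqrt2}{e}-\varepsilon\Big)\,k\,2^{k/2},$$
then there is a self-complementary circulant graph on $p$ vertices with no clique and no independent set of size $k$. In particular, such graphs exist on $(\sqrt2/e-o(1))\,k\,2^{k/2}$ vertices.
\end{theorem}

We stress that this does not improve the bound on $R(k)$ itself. It closes the gap between the lower bounds for the restricted classes and the lower bound for all graphs. Any larger constant in Theorem \ref{thm:main} would improve \eqref{eq:spencer}.

Translations act freely on the $k$-subsets of $\IZ/p\IZ$, so the number of events to be avoided drops by a factor $p$. This compensates for having only about $p$ random bits instead of $p^2$. The difficulty is that a set with few distinct differences is far more likely to be a clique than a typical set. Moreover, the reflections $x\mapsto w-x$ are automorphisms of every circulant graph, so that symmetric sets form a second critical family beside the typical ones.

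In Section \ref{sec:two} we set up a random model in which cliques have polynomially large doubling. The idea of achieving this by coupling the colours of $d$ and $2d$ and applying Pl\"unnecke's inequality is due to Conlon, Fox, Pham and Yepremyan \cite{CFPY24}, as is the idea of connecting a set by few differences, which we use in Proposition \ref{prop:few}. Counting sets through the rank of their additive relations follows Green \cite{Gre05}. Our main technical result is the averaging bound of Theorem \ref{thm:average}, proved in Section \ref{sec:three}. We deduce Theorem \ref{thm:main} in Section \ref{sec:four} and comment on finding the graphs in Section \ref{sec:five}.

\section{Preliminaries on circulant graphs}\label{sec:two}

Logarithms are to base $2$. Throughout this section and the next we fix $c\in[1,\sqrt2)$, let $k$ be sufficiently large, and let $p\equiv1\bmod4$ be a prime with
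\begin{equation}\label{eq:range}
2^{k/2}\leq p\leq\frac ce\,k\,2^{k/2}.
\end{equation}
Asymptotic notation refers to $k\to\infty$. We use the constants
$$L=10^5,\qquad\kappa=10^{-4},\qquad\gamma=2^{-3L}.$$
For $A\subset\IF_p$ we write $D(A)=(A-A)\setminus\{0\}$ and $m(A)=|D(A)|/2$.

\subsection{The random model}
Choose $\iota\in\IF_p$ with $\iota^2=-1$, and put $U=\{\pm1,\pm\iota\}$ and $\Gamma=\IF_p^\times/U$. Multiplication by $2$ splits $\Gamma$ into cycles. Their common length $n$ satisfies $2^{4n}\equiv1\bmod p$, so $n\geq\frac14\log p>3L$. Going once around each cycle, cut off as many runs of $L$ consecutive elements as possible, and call these \emph{long blocks}. Each of the fewer than $L$ remaining elements is a block by itself.

Write each block as $\{2^jdU:0\leq j<\ell\}$ for a fixed $d$, where $\ell\in\{1,L\}$. Independently for each block, choose signs $(\sigma_j)\in\{\pm1\}^\ell$. If $\ell=1$ the sign is uniform. If $\ell=L$ the vector is uniform subject to $\prod_j\sigma_j=-1$. Set
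$$\chi(\pm2^jd)=\sigma_j,\qquad\chi(\pm\iota2^jd)=-\sigma_j.$$
Let $G_\chi$ be the graph on $\IF_p$ in which $x$ and $y$ are adjacent when $\chi(x-y)=1$. It is circulant, and $x\mapsto\iota x$ is an isomorphism onto its complement. It therefore suffices to exclude cliques.

\begin{definition}
The \emph{weight} of $A\subset\IF_p$ is
$$W(A)=\max_{t\in\IF_p^\times}\IP(tA\text{ is a clique of }G_\chi).$$
\end{definition}

The weight is invariant under translations and dilations. We also put
$$\Theta=\{2^j\omega:\ |j|<L,\ \omega\in U\},$$
a set of bounded size.

\begin{lemma}\label{lem:weight}
Let $A\subset\IF_p$.
\begin{enumerate}[(1)]
\item We have $W(A)\leq2^{-(1-1/L)m(A)}$.
\item If $D(A)$ contains $u$ elements no two of which have ratio in $\Theta$, then $W(A)\leq2^{-u}$.
\item If $W(A)>0$, then there is no $d$ such that $2^jd\in D(A)$ for all $0\leq j<3L$.
\end{enumerate}
\end{lemma}

\begin{proof}
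The conditions are invariant under dilation, so it is enough to consider the probability that $A$ itself is a clique. If this is positive, then $D(A)$ never contains both $d$ and $\iota d$, so its image in $\Gamma$ has $m(A)$ elements. Prescribed values of $j$ signs in one block occur with probability $2^{-j}$ if $j<L$, and with probability at most $2^{-(L-1)}$ if $j=L$. This gives (1). The elements in (2) lie over distinct blocks, so their signs are independent and uniform. Finally, any $3L$ consecutive elements of a cycle contain a long block. Since $L$ is even, the product of the values $\chi(2^jd)$ over that block is $-1$, which gives (3).
\end{proof}

\subsection{Growth of difference sets}
We use two standard results. The Cauchy--Davenport inequality states that $|X-Y|\geq\min(p,|X|+|Y|-1)$ for non-empty $X,Y\subset\IF_p$. Pl\"unnecke's inequality, in the form of \cite{Pet12}, concerns finite non-empty subsets $X,Y$ of an abelian group with $|Y+X|\leq\lambda|Y|$. It provides a non-empty $Y'\subset Y$ such that $|Y'+nX|\leq\lambda^n|Y'|$ for all $n\geq1$, where $nX$ is the $n$-fold sumset.

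\begin{lemma}\label{lem:growth}
If $W(A)>0$, then $|X-Y|\geq|X|^\gamma|Y|$ for all non-empty $X,Y\subset A$.
\end{lemma}

\begin{proof}
Put $\lambda=|Y-X|/|Y|\geq1$ and let $Y'$ be given by Pl\"unnecke's inequality for $Y$ and $-X$. Consider the map
$$(x,y_1,\dots,y_{3L-1})\longmapsto(y_j-2^jx)_{1\leq j<3L}$$
on $X\times(Y')^{3L-1}$. If two distinct tuples had the same image, their first entries $x,x'$ would differ, and $d=x-x'$ would contradict Lemma \ref{lem:weight}(3). So the map is injective. Its $j$-th coordinate takes at most $\lambda^{2^j}|Y'|$ values, whence $|X|\leq\lambda^{2^{3L}}$.
\end{proof}

We also need that popular differences span a small space. This is a simple form of a known principle, see for instance \cite{SY11}.

\begin{lemma}\label{lem:popular}
Let $S$ be a finite non-empty subset of a finite-dimensional $\IF_p$-vector space, and let $\Delta>0$. The vectors having at least $\Delta$ representations as a difference of two elements of $S$ span a space of dimension at most $2|S|\log|S|/\Delta$.
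\end{lemma}

\begin{proof}
Let $d_1,\dots,d_t$ be linearly independent vectors of this kind, and extend them to a basis. Join two elements of $S$ when they differ by some $\pm d_i$. We claim that a non-empty subgraph of minimum degree at least $\delta$ has at least $2^{\delta/2}$ vertices. This is clear for $\delta\leq0$. Otherwise the subgraph has an edge in some direction $d_i$, so it meets at least two level sets of the $i$-th coordinate. On each of them it has minimum degree at least $\delta-2$, and the claim follows by induction. The whole graph has at least $t\Delta$ edges, hence a subgraph of minimum degree at least $t\Delta/|S|$. The lemma follows.
\end{proof}

\subsection{The rank of a set}
Let $A\subset\IF_p$ have size $k$, and let $(\mathbf e_a)_{a\in A}$ be the standard basis of $\IF_p^A$. A \emph{relation} of $A$ is a vector
$$\mathbf e_x-\mathbf e_y-\theta(\mathbf e_u-\mathbf e_v)\qquad\text{with }x,y,u,v\in A,\quad\theta\in\Theta,\quad x-y=\theta(u-v).$$

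\begin{definition}
Let $E(A)$ be the quotient of $\IF_p^A$ by the span of the relations. The \emph{rank} of $A$ is $r(A)=\dim E(A)$.
\end{definition}

The linear map $E(A)\to\IF_p$ given by $\mathbf e_a\mapsto a$ is well defined, so we may regard $A$ as a spanning subset of $E(A)$. Since $1\in\Theta$, an equation $x-y=u-v$ among elements of $A$ holds in $E(A)$ if and only if it holds in $\IF_p$. Thus $|X-Y|$ has the same value in both spaces for all $X,Y\subset A$. In particular, the Cauchy--Davenport inequality and Lemma \ref{lem:growth} can be used in $E(A)$.

\begin{lemma}\label{lem:count}
The number of $k$-subsets of $\IF_p$ of rank $r$ is at most $(|\Theta|k^4)^{k-r}p^r/k!$.
\end{lemma}

\begin{proof}
Each of the $k!$ orderings of such a set satisfies $k-r$ independent linear equations, taken from a list of at most $|\Theta|k^4$. Each such system has $p^r$ solutions.
\end{proof}

\section{An averaging result for cliques}\label{sec:three}

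The purpose of this section is to prove the following bound.

\begin{theorem}\label{thm:average}
Under the assumption \eqref{eq:range} and for $k$ large enough,
$$\sum_{A\subset\IF_p,\ |A|=k}W(A)\leq8\,p^2\,(c/\sqrt2)^{k/2}.$$
\end{theorem}

By Lemmas \ref{lem:weight} and \ref{lem:count}, the quantities to compare are $m(A)$ and $r(A)k/2$. We show that the first is substantially larger unless $A$ is almost free of relations or almost symmetric.

In the next two subsections $A$ is a $k$-set, viewed inside $E=E(A)$, and we write $m=m(A)$ and $r=r(A)$. For $x\in A$ we put
$$T_x=\{(y,u,v)\in A^3:\ x-y=u-v\}.$$
Any two entries of a triple in $T_x$ determine the third.

\subsection{Sets with few differences}

\begin{prop}\label{prop:few}
If $W(A)>0$ and $m\leq k^{1.95}$, then $r\leq3m/(2k)$.
\end{prop}

\begin{proof}
Put $K=|A-A|/k=(2m+1)/k$. By Lemma \ref{lem:growth} we have $k^\gamma\leq K\leq3k^{0.95}$. We construct a subspace of dimension $o(K)$ containing most of $A$.

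\emph{Step 1: a subspace whose cosets contain many points.} Put $\Delta=k/K^{0.9}$ and $b=K^{0.01}$. Let $P\subset E$ be the set of vectors with at least $\Delta$ representations as a difference of two elements of $A\cup(-A)$. By Lemma \ref{lem:popular} it spans a space of dimension $O(K^{0.9}\log k)$. Let $R$ contain each element of $A$ independently with probability $q=1/\Delta=o(1)$, and put $V=\Span(P\cup R)$. Call $y\in A$ a \emph{companion} of $x$ if $y\equiv\pm x\bmod V$.

At most $k^2/100$ ordered pairs in $A$ have a difference with fewer than $k/(100K)$ representations in $A-A$. Hence all but at most $k/50$ points $x\in A$ satisfy $|T_x|\geq k^2/(200K)$. We claim that each such $x$ has at least $b$ companions with probability $1-o(1)$, uniformly in $x$.

Let $C$ be the set of $z\in A$ with $x-z\in P$ or $x+z\in P$. It contains $x$ and consists of companions, so we may assume that $|C|<b$. Let $T'$ be the set of triples in $T_x$ with no entry in $C$. Then
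$$|T'|\geq\frac{k^2}{200K}-3bk\geq\frac{k^2}{300K}.$$
Every triple in $T'$ has $u\neq v$, because $y\neq x$. By the definition of $C$, each point occurs in any given position in fewer than $\Delta$ triples of $T'$.

Let $N_1$ count the triples of $T'$ with $u,v\in R$. Then $\IE N_1=q^2|T'|\geq K^{0.8}/300$. For a given triple, at most two triples have the same set $\{u,v\}$, and for at most $4\Delta$ triples these sets share exactly one point. Therefore
$$\Var N_1\leq(2+4q\Delta)\,\IE N_1=6\,\IE N_1.$$
Let $N_2$ count the ordered pairs of distinct triples which are counted by $N_1$ and have the same first entry. For a given triple, fewer than $\Delta$ others have the same first entry. For at most two of them the sets $\{u,v\}$ intersect, and then in a single point. Therefore
$$\IE N_2\leq(2q+q^2\Delta)\,\IE N_1=o(\IE N_1).$$
By the inequalities of Chebyshev and Markov, $N_1-N_2\geq\frac12\IE N_1\geq b$ with probability $1-o(1)$. The triples counted by $N_1$ have at least $N_1-N_2$ distinct first entries, and all of these are congruent to $x$ modulo $V$. This proves the claim.

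We can thus fix $R$ so that $|R|\leq2K^{0.9}$ and at least $0.97k$ points have at least $b$ companions. Then $\dim V=o(K)$. Each class of mutual companions is the union of at most two parts, each lying in one coset of $V$. Keep the classes of size at least $b$, and discard from them any part with fewer than $b/100$ points. We obtain a set $A'\subset A$ with $|A'|\geq0.95k$ such that every coset of $V$ meeting $A'$ contains at least $b/100$ points of $A'$.

\emph{Step 2: merging the cosets.} Let $X_1,\dots,X_n$ be the parts into which the cosets of $V$ divide $A'$, and suppose that all have size less than $0.8k$. By Lemma \ref{lem:growth},
$$|X_i-(A'\setminus X_i)|\geq0.15\,(b/100)^\gamma k=\rho\,|A-A|,\qquad\text{where }\rho=0.15\,(b/100)^\gamma/K.$$
So some $d\in A-A$ belongs to $X_i-(A'\setminus X_i)$ for at least $\rho n$ indices $i$. Adjoining $d$ to $V$ merges each of these parts with another one, which leaves at most $(1-\rho/2)n$ parts. Since parts only grow, we can repeat this. After $O(\rho^{-1}\log k)=o(K)$ repetitions, some part $B$ has size at least $0.8k$. Adjoining one element of $B$, we obtain a subspace $V\supset B$ of dimension $o(K)$.

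\emph{Step 3: the remaining dimensions.} Choose $x_1,\dots,x_t\in A$ whose images form a basis of $E/V$. The $2t$ sets $\pm(x_i-B)$ lie in distinct non-zero cosets of $V$, so $t|B|\leq m$. Hence $r\leq1.25\,m/k+o(K)\leq3m/(2k)$.
\end{proof}

\subsection{Sets with many differences}
Here we can afford to quotient by a larger random sample. After doing so, almost every repeated difference comes from a translation or a reflection.

\begin{lemma}\label{lem:sample}
There is a subspace $V\subset E$ with $\dim V\leq2k^{0.9}$ such that the following holds for every $x\in A\setminus V$. All but at most $k^{0.6}$ triples $(y,u,v)\in T_x$ satisfy one of the congruences
\begin{equation}\label{eq:explained}
x\equiv y,\qquad x\equiv u,\qquad x\equiv-v\pmod V.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ contain each element of $A$ independently with probability $k^{-0.1}$, and put $V=\Span R$. Fix $x\in A$. If $T_x$ contains at least $k^{0.35}$ triples with pairwise disjoint sets of entries, then one of them lies in $R^3$ with probability at least $1-\exp(-k^{0.05})$. In that event $x\in V$.

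Otherwise, a maximal disjoint family gives a set $C_x$ of at most $3k^{0.35}$ points meeting every triple of $T_x$. Suppose that $z\in C_x$ occupies a given position in more than $k^{0.22}$ triples. Consider the pairs formed by the other two entries of these triples. Each pair meets at most two others, so at least $k^{0.22}/3$ of them are disjoint. One of them lies in $R$ with probability at least $1-\exp(-k^{0.02}/3)$. In that event, all triples with $z$ in this position satisfy the corresponding congruence in \eqref{eq:explained}.

By the union bound we can choose $R$ so that all these events occur and $|R|\leq2k^{0.9}$. For $x\notin V$, at most $3|C_x|k^{0.22}\leq k^{0.6}$ triples then fail \eqref{eq:explained}.
\end{proof}

\begin{prop}\label{prop:trichotomy}
If $W(A)>0$, then at least one of the following holds:
\begin{enumerate}[(a)]
\item $m\geq(1+\kappa)rk/2$;
\item $r\geq0.99k$;
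\item $r\geq0.4995k$, and $A$ contains at least $0.496k$ disjoint two-element subsets with the same sum.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (a) fails. Then $m>k^{1.95}$ by Proposition \ref{prop:few}, and consequently $r>k^{0.95}$.

Let $V$ be as in Lemma \ref{lem:sample} and put $A_0=A\cap V$. Divide the rest of $A$ into classes $A_1,\dots,A_f$ under the equivalence $x\equiv\pm y\bmod V$. Choose $z_i\in A_i$, and put $A_i^\pm=A\cap(\pm z_i+V)$ and $a_i=|A_i|$. Call $A_i$ \emph{two-sided} if $A_i^-\neq\emptyset$, and let $g$ be the number of two-sided classes. A two-sided class of size two will be called a \emph{couple}. Let $\nu$ be the number of unordered pairs of couples with different sums. We have $r\leq f+2k^{0.9}$, so that
\begin{equation}\label{eq:rf}
r\leq(1+o(1))f\qquad\text{and}\qquad k^{1.6}=o(fk).
\end{equation}

For $0\leq i<j\leq f$, let $m_{ij}$ be the number of elements of $A_j-A_i$, counted up to sign. Take $x\in A_j$ and $y\in A_i$, and suppose that $(y,u,v)\in T_x$ satisfies \eqref{eq:explained}. As $x\not\equiv y$, either $u\equiv x$ and $v\equiv y$, or $v\equiv-x$ and $u\equiv-y$. In both cases the pair $\{u,v\}$ joins the same two classes as $\{x,y\}$. So, apart from at most $k^{1.6}$ pairs $(x,y)$ in total, the difference $x-y$ arises from no other pair of classes. Hence
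\begin{equation}\label{eq:summij}
m\geq\sum_{0\leq i<j\leq f}m_{ij}-k^{1.6}.
\end{equation}

The elements of $z_j-A_0$ are distinct up to sign, so $m_{0j}\geq|A_0|$. For $1\leq i<j$, the four cosets $\pm z_j\pm z_i+V$ are distinct, which gives
$$m_{ij}=\big|(A_j^+-A_i^+)\cup(A_i^--A_j^-)\big|+\big|(A_j^+-A_i^-)\cup(A_i^+-A_j^-)\big|.$$
We apply the Cauchy--Davenport inequality to the non-empty sets here.
\begin{itemize}
\item If neither class is two-sided, then $m_{ij}\geq a_i+a_j-1$.
\item If exactly one is two-sided, say $A_j$, then $m_{ij}\geq2a_i+a_j-2\geq a_i+a_j-1$.
\item If both are two-sided, we bound each union below by the mean size of its two members and get $m_{ij}\geq a_i+a_j-2$.
\end{itemize}
For two couples with different sums the formula gives $m_{ij}=4$, which exceeds the last bound by $2$. Inserting all this into \eqref{eq:summij} yields
$$m\geq(f-1)k-\binom f2-\binom g2+2\nu-k^{1.6}.$$

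Put $t=\min(f,k-f)$. Since $g\leq f$ and $f+g\leq k$, we have $g\leq t$. Using $f(k-f)=t(k-t)$ and the failure of (a), we obtain
$$(1+\kappa)rk>2m\geq fk+\big[\,t(k-2t)+(t^2-g^2)+4\nu\,\big]-o(fk).$$
The three terms in brackets are non-negative. Together with \eqref{eq:rf}, this shows that
\begin{equation}\label{eq:stability}
r\geq(1-2\kappa)f\qquad\text{and}\qquad t(k-2t)+(t^2-g^2)+4\nu\leq2\kappa fk.
\end{equation}

If $t\leq k/4$, then \eqref{eq:stability} gives $t\leq4\kappa f<f$. So $t=k-f$ and $r\geq(1-6\kappa)k$, and (b) holds.

If $t>k/4$, then \eqref{eq:stability} gives $k-2t\leq8\kappa k$, $t-g\leq8\kappa k$ and $\nu\leq\kappa k^2/2$. Thus $r\geq(1-2\kappa)t\geq(\frac12-5\kappa)k$ and $g\geq(\frac12-12\kappa)k$. At most $k-2g$ two-sided classes have more than two elements, so there are at least $3g-k\geq(\frac12-36\kappa)k\geq k/3$ couples. By averaging, some couple differs in its sum from at most $6\nu/k\leq3\kappa k$ others. Hence at least $(\frac12-39\kappa)k$ couples have the same sum, and (c) holds.
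\end{proof}

\subsection{Summing the weights}
We now regard $A$ as a subset of $\IF_p$ again.

\begin{proof}[Proof of Theorem \ref{thm:average}]
We bound the contribution of each case of Proposition \ref{prop:trichotomy}.

\emph{Case (a).} By Lemma \ref{lem:count} and \eqref{eq:range}, the number of such sets with given $r$ and $m$ is at most
$$2^{rk/2+O(k\log k)}\leq2^{m/(1+\kappa)+O(k\log k)}.$$
By Lemma \ref{lem:weight}(1) their total weight is at most $2^{-\kappa m/2+O(k\log k)}$. Lemma \ref{lem:growth} gives $2m+1\geq k^{1+\gamma}$. As there are at most $k^3$ pairs $(r,m)$, this case contributes $o(1)$.

\emph{Case (b).} Put $j=k-r\leq k/100$. The relations of $A$ are spanned by $j$ of them, so they are all supported on a set $J\subset A$ with $|J|\leq4j$.

Suppose that $x-y=\theta(u-v)$, where $\theta\in\Theta$ and $\{x,y\}\neq\{u,v\}$ are two-element subsets of $A$. Then every point of $\{x,y,u,v\}$ has a non-zero coefficient in the resulting relation. Indeed, only a common point of the two pairs could cancel, and then the other two points would be equal. So both pairs lie in $J$.

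Lemma \ref{lem:weight}(2), applied to the pairs not contained in $J$, now gives $W(A)\leq2^{-\binom k2+8j^2}$. By Lemma \ref{lem:count} and \eqref{eq:range}, this case contributes at most
$$\frac{p^k}{k!}\,2^{-\binom k2}\sum_{0\leq j\leq k/100}\Big(\frac{|\Theta|k^42^{8j}}{p}\Big)^j\leq2\,(c\sqrt2)^k\leq2\,p^2(c/\sqrt2)^k.$$

\emph{Case (c).} At the cost of a factor $p$, we may translate $A$ so that the common sum is $0$. Write
$$A\setminus\{0\}=\{\pm\xi_1,\dots,\pm\xi_h\}\cup\{\eta_1,\dots,\eta_s\}$$
with $h$ maximal. Then $h\geq0.496k$ and $2h+s\in\{k-1,k\}$. The $n=h+s$ elements $\xi_i,\eta_l$ are non-zero and distinct up to sign. The differences of $A$ include the values of the linear forms
$$\xi_i\pm\xi_{i'}\ \ (i<i'),\qquad2\xi_i,\qquad\eta_l\pm\xi_i,\qquad\eta_l-\eta_{l'}\ \ (l<l').$$
There are $m_0=h^2+2hs+\binom s2$ of these forms, and no two are proportional.

Consider all equations $\phi=\theta\phi'$ satisfied by $(\xi,\eta)$, where $\phi\neq\phi'$ are in this list and $\theta\in\Theta$. Let $j$ be the rank of this system. In $E(A)$ the pairs $\{\xi_i,-\xi_i\}$ have a common midpoint $z$, which is the image of $0$ if $0\in A$. The space $E(A)$ is spanned by $z$ and the $n$ vectors $\mathbf e_{\xi_i}-z$ and $\mathbf e_{\eta_l}-z$, and these $n$ vectors satisfy the system. Hence $r\leq1+n-j$. Since $n\leq k-h\leq0.504k$ and $r\geq0.4995k$, we get $j\leq k/200$.

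In any equation of the system, every variable of $\phi$ and of $\phi'$ occurs with a non-zero coefficient. Indeed, a cancellation would leave an equation saying that some variable vanishes or that two variables agree up to sign. It follows that all forms occurring in the system are supported on one set of at most $4j$ variables. There are at most $16j^2$ such forms, so Lemma \ref{lem:weight}(2) gives $W(A)\leq2^{-m_0+16j^2}$.

As in Lemma \ref{lem:count}, at most $(|\Theta|k^4)^jp^{n-j}$ tuples $(\xi,\eta)$ have a given $j$. The tuple determines $A$, and each $A$ arises from at least $2^hh!$ tuples. So the sets with given $h$ and $s$ contribute at most
\begin{equation}\label{eq:symmetric}
p\cdot\frac{p^{h+s}}{2^hh!}\,2^{-m_0}\sum_{0\leq j\leq k/200}\Big(\frac{|\Theta|k^42^{16j}}{p}\Big)^j\leq2p\cdot\frac{p^{h+s}}{2^hh!}\,2^{-m_0}.
\end{equation}
We now insert $p\leq(ck/e)2^{k/2}$. From $h!\geq(h/e)^h$ and $0\leq k-2h\leq s+1$ we get
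$$\frac{(ck/e)^{h+s}}{2^hh!}\leq c^h\Big(\frac k{2h}\Big)^h\Big(\frac{ck}e\Big)^s\leq c^he^{(s+1)/2}\Big(\frac{ck}e\Big)^s\leq2\,c^{k/2}k^s$$
and
$$\frac k2(h+s)-m_0\leq\frac{h(s+1)}2+\frac{ks}2-2hs=\frac h2-\frac{s(3h-k)}2\leq\frac k4-\frac{sk}5.$$
Thus \eqref{eq:symmetric} is at most $4p\,c^{k/2}2^{k/4}(k2^{-k/5})^s$. Since $s$ determines $h$, summing over $s\geq0$ shows that this case contributes at most
$$5p\,c^{k/2}2^{k/4}\leq5\,p^2(c/\sqrt2)^{k/2}.$$

Finally $p^2(c/\sqrt2)^{k/2}\geq1$, so the three contributions add up to at most the stated bound.
\end{proof}

\section{Improved bounds}\label{sec:four}

We use the following standard form of the local lemma. Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that for each event $\mathcal E$, the probabilities of all events sharing a variable with $\mathcal E$, including $\mathcal E$ itself, sum to at most $1/4$. Then with positive probability none of the events occurs. This follows from \cite[Lemma 5.1.1]{AS16} on giving $\mathcal E$ the parameter $2\IP(\mathcal E)$.

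\begin{prop}\label{prop:lll}
Let $c\in[1,\sqrt2)$, let $k$ be large enough and let $p\equiv1\bmod4$ be a prime satisfying \eqref{eq:range}. Then with positive probability $G_\chi$ has no clique of size $k$.
\end{prop}

\begin{proof}
Let $Z$ be the sum in Theorem \ref{thm:average}. For $d\in\IF_p^\times$, let $Z_d$ be the part of this sum coming from the sets $A$ with $d\in D(A)$. Since $W$ is invariant under dilation, $Z_d$ does not depend on $d$. As $\sum_dZ_d\leq k^2Z$, we have $Z_d\leq k^2Z/(p-1)$.

Every orbit of $k$-sets under translation has exactly $p$ members, and either all or none of them are cliques. We take one event for each orbit, namely that its members are cliques, and one random variable for each block. At most $4L$ elements of $\IF_p^\times$ lie over a block. So the events depending on a given block have total probability at most $4Lk^2Z/(p(p-1))$. Each event depends on at most $k^2$ blocks. By Theorem \ref{thm:average}, the sum in the local lemma is therefore at most
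$$\frac{4Lk^4Z}{p(p-1)}\leq64L\,k^4(c/\sqrt2)^{k/2},$$
which is less than $1/4$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c\in[1,\sqrt2)$ with $c/e\geq\sqrt2/e-\varepsilon$. Let $k_1\geq5$ be such that Proposition \ref{prop:lll} applies to all $k\geq k_1$. Given $p$ and $k$, let $k'\leq k$ be the least positive integer with $p\leq(c/e)k'2^{k'/2}$.

If $k'\geq k_1$, then minimality gives $p>(c/e)(k'-1)2^{(k'-1)/2}\geq2^{k'/2}$. So Proposition \ref{prop:lll} yields a graph $G_\chi$ with no clique of size $k'$. Being self-complementary, it has no independent set of that size either.

If $k'<k_1$, then $p$ is bounded in terms of $\varepsilon$. For $k_0$ large enough we then have $p<k$, and the Paley graph will do.

The last assertion follows from the prime number theorem for primes congruent to $1$ modulo $4$.
\end{proof}

In terms of the order of the graph, we obtain the following bound at every large prime for which a Paley graph exists.

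\begin{corollary}
For every sufficiently large prime $p\equiv1\bmod4$, there is a self-complementary circulant graph on $p$ vertices with clique number less than $2\log p-2\log\log p$.
\end{corollary}

\begin{proof}
For $k=\lceil2\log p-2\log\log p\rceil$ we have $k2^{k/2}\geq(2-o(1))p$. Since $2\sqrt2/e>1$, Theorem \ref{thm:main} applies with a small fixed $\varepsilon$.
\end{proof}

\section{Notes on effectivity}\label{sec:five}

A graph $G_\chi$ is described by $(p-1)/4$ signs, as opposed to the $\binom p2$ bits needed for a general graph. Suitable signs can be found without running through all of them.

\begin{prop}
In the setting of Proposition \ref{prop:lll}, a graph $G_\chi$ with no clique of size $k$ can be found by a randomized algorithm in expected time $2^{(1/2+o(1))k^2}$.
\end{prop}

\begin{proof}
Sample $\chi$ and, as long as there is a clique of size $k$, resample the blocks on which it depends. Moser and Tardos \cite[Theorem 1.2]{MT10} show that if the local lemma applies with parameters $x_{\mathcal E}$, then the expected number of resamplings is at most $\sum_{\mathcal E}x_{\mathcal E}/(1-x_{\mathcal E})$. Here $x_{\mathcal E}=2\IP(\mathcal E)\leq1/2$, so this sum is at most $4Z/p\leq p$. Each search for a clique takes time $p^{k+O(1)}$.
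\end{proof}

\begin{remark}
The threshold $k_0$ in Theorem \ref{thm:main} is effective, but it is enormous, because the proof needs $k^{\gamma^2/100}$ to dominate $\log k$. The theorem therefore says nothing about the range of $k$ accessible to computer searches.
\end{remark}

\end{document}
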